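\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\ord{{\mathbf{o}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The non-abelian Littlewood-Offord inequality]{A telescoping proof of the non-abelian Littlewood-Offord inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, Tiep and Vu extended the Littlewood-Offord inequality from random sums to random products of matrices.

We prove their theorem in every group, with the constant $3$ in place of $141$, by adding up one elementary inequality in a telescoping sum. The proof needs no Fourier analysis, no binomial estimates and no comparison with an extremal random walk.
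\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

In 1943, Littlewood and Offord \cite{LO} showed that a sum of $n$ non-zero numbers with independent random signs takes any given value with probability $O(n^{-1/2}\log n)$. Erd\H{o}s \cite{E} then found the best possible bound for real numbers, $2^{-n}\binom{n}{\lfloor n/2\rfloor}=O(n^{-1/2})$, and Kleitman \cite{K} extended it to vectors.

The question makes sense in any group $G$. Given a sequence $V=(A_1,\dots,A_n)$ in $G$, with repetitions allowed, choose each $\hat A_i$ to be $A_i$ or $A_i^{-1}$ by an independent toss of a fair coin, and put
$$\rho_V:=\sup_{B\in G}\P(\hat A_1\cdots\hat A_n=B).$$
Tiep and Vu \cite{TV} bounded this quantity for matrices.

\begin{theorem}[Tiep-Vu]\label{theorem:TV}
Let $m,n,s\ge2$ be integers. If each of $A_1,\dots,A_n\in GL_m(\C)$ has order at least $s$, then
$$\rho_V\le141\cdot\max\left\{\frac1s,\frac1{\sqrt n}\right\}.$$
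\end{theorem}

As they point out, constant sequences $V=(A,\dots,A)$ show that both terms are needed. If $A$ has order $s$, then $\rho_V\ge1/s$. If $A$ has infinite order, then $\rho_V$ equals the bound of Erd\H{o}s.

The proof in \cite{TV} passes to finite linear groups and uses character bounds and singular values. Nguyen \cite{N} treated arbitrary groups and more general factors, with $n^{-1/2+\delta}$ in place of $n^{-1/2}$, through the structure of approximate groups. The simplest proof known to us is due to Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS}. It works in every group, gives the constant $3$, and has two stages. First, an induction in the style of Kleitman compares the product with the simple random walk on a cycle of length $2\lceil s/2\rceil$. Second, that walk is estimated by means of the Fourier formula for sums of evenly spaced binomial coefficients, a bound for the cosine, and a Gaussian integral.

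The purpose of this note is to reach the same constant directly, without introducing the walk on the cycle or estimating it. We prove the theorem in the following form.

\begin{theorem}\label{theorem:main}
Let $G$ be any group, and let $s\ge2$ and $N\ge1$ be integers. If at least $N$ of the terms $A_1,\dots,A_n\in G$ have order at least $s$, then
$$\rho_V\le3\cdot\max\left\{\frac1s,\frac1{\sqrt N}\right\}.$$
\end{theorem}

Taking $G=GL_m(\C)$ and $N=n$ gives Theorem \ref{theorem:TV}. The two variants in \cite{TV}, for $GL_m(p)$ and for $N\le n$, are also special cases, and no condition on the prime $p$ is needed.

The argument extends to factors with arbitrary discrete distributions. This extension is not used in the proof of Theorem \ref{theorem:main}.

\begin{theorem}\label{theorem:general}
Let $X_1,\dots,X_n$ be independent discrete random elements of a group $G$, and let $k\ge2$ be an integer. Put $\beta_i:=1-\sup\P(X_i\in Hg)$, where the supremum is over all $g\in G$ and all subgroups $H$ with $|H|<k$. If $\beta:=\beta_1+\dots+\beta_n>0$, then
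$$\sup_{B\in G}\P(X_1\cdots X_n=B)\le\frac1k+\frac{k-1}{\beta}.$$
\end{theorem}

If $G$ is torsion-free, then $\beta_i=1-\sup_g\P(X_i=g)$ for every $k$, and for $\beta>1$ the choice $k=\lceil\sqrt\beta\,\rceil$ gives the bound $2/\sqrt\beta$. For $G=\R$, this is the Kolmogorov-Rogozin inequality \cite{R} for point probabilities. Becker and Breuillard \cite{BB} obtain exponential bounds in linear groups in terms of analogous parameters, with $H$ ranging over virtually solvable subgroups.

\begin{remark}\label{remark:credit}
Our one lemma is not new in substance. Its part (ii) can be rewritten as $2Q_i(j)\le Q_{i-1}(j-1)+Q_{i-1}(j+1)$, which is implicit in the inductive step of \cite{JS} and goes back to the method of \cite{K}. The observation that a small set $S$ satisfies $SA\ne SA^{-1}$ is also taken from \cite{JS}. Our contribution is to write the inequality in terms of gaps between consecutive atoms and to sum it over $j$. This summation replaces both the comparison with the cycle and the whole second stage of \cite{JS}. It does not recover the exact extremal bound of \cite{JS}, which is finer than Theorem \ref{theorem:TV}.

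Related ideas appear in other subjects. Lov\'asz and Simonovits \cite{LS} study Markov chains by following the largest mass of a set of each size. In the analysis of averaging algorithms, gaps between sorted values bound the decrease of a variance in \cite{NOOT}, and weighted sums of sorted values serve as monotone quantities in \cite{HT}.
\end{remark}

Section \ref{section:atoms} shows that a factor of large order lowers the total mass of the $j$ largest atoms by at least half the gap between the $j$-th atom and the next. In Section \ref{section:proof} we add up these gaps. None of the results cited above is used in the proofs.

\vskip2mm

{\bf Notation.} We write $\ord(A)$ for the order of $A\in G$, which may be infinite. For $S\subseteq G$, we put $SA:=\{xA:x\in S\}$. Probability and expectation are written $\P$ and $\E$.

\section{An estimate for the largest atoms}\label{section:atoms}

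For $0\le i\le n$, let $\mu_i$ be the distribution of $\hat A_1\cdots\hat A_i$, so that $\mu_0$ is the unit mass at the identity. List the point masses of $\mu_i$ as $p_i(1)\ge p_i(2)\ge\cdots$, continuing the list with zeros, and put
$$Q_i(j):=p_i(1)+\dots+p_i(j).$$
For $j\le|G|$, this is the largest $\mu_i$-measure of a set with $j$ elements.

\begin{lemma}\label{lemma:gap}
Let $1\le i\le n$ and $1\le j\le|G|$.
\begin{enumerate}[\rm(i)]
\item $Q_i(j)\le Q_{i-1}(j)$.
\item If $\ord(A_i)>2j$, then $Q_i(j)\le Q_{i-1}(j)-\frac12\big(p_{i-1}(j)-p_{i-1}(j+1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $T$ consist of the $j$ heaviest points of $\mu_i$ and of $\mu_{i-1}$, respectively, with ties broken arbitrarily. Conditioning on $\hat A_i$, we have
\begin{equation}\label{average}
Q_i(j)=\mu_i(S)=\tfrac12\,\mu_{i-1}(SA_i^{-1})+\tfrac12\,\mu_{i-1}(SA_i).
\end{equation}
Both translates of $S$ have $j$ elements, hence $\mu_{i-1}$-measure at most $Q_{i-1}(j)$. This gives (i).

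If $\ord(A_i)>2j$, the two translates are different. Otherwise $S=SA_i^2$, and for any $x\in S$ the $j+1$ distinct elements $x,xA_i^2,\dots,xA_i^{2j}$ would lie in $S$. So one of the translates, say $U$, is not $T$. Then $U$ has a point outside $T$, of mass at most $p_{i-1}(j+1)$, while its other $j-1$ points have total mass at most $Q_{i-1}(j)-p_{i-1}(j)$. Thus
\begin{equation}\label{second}
\mu_{i-1}(U)\le Q_{i-1}(j)-\big(p_{i-1}(j)-p_{i-1}(j+1)\big),
\end{equation}
and (ii) follows from \eqref{average}.
\end{proof}

\section{Proof of the main theorems}\label{section:proof}

\subsection{Proof of Theorem \ref{theorem:main}}

Put $t:=\min\{s,\sqrt N\}$ and $k:=\lceil t/2\rceil$, so that $2(k-1)<t\le s\le|G|$. Consider
$$W_i:=\sum_{j=1}^{k-1}Q_i(j).$$
By Lemma \ref{lemma:gap}(i), we have $k-1=W_0\ge W_1\ge\dots\ge W_n\ge0$.

Whenever $\ord(A_i)\ge s$, we may sum Lemma \ref{lemma:gap}(ii) over $1\le j\le k-1$. The gaps telescope, and we get
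\begin{equation}\label{drop}
W_{i-1}-W_i\ge\frac12\big(p_{i-1}(1)-p_{i-1}(k)\big)\ge\frac12\left(\rho_V-\frac1k\right).
\end{equation}
Here $p_{i-1}(1)\ge p_n(1)=\rho_V$ by Lemma \ref{lemma:gap}(i) with $j=1$, and $p_{i-1}(k)\le1/k$ because the $k$ largest masses add up to at most $1$.

There are at least $N$ such indices $i$, and the total decrease of $W_i$ is at most $k-1$. Hence $\frac N2(\rho_V-\frac1k)\le k-1$, and so
$$\rho_V\le\frac1k+\frac{2(k-1)}N\le\frac2t+\frac tN\le\frac3t.$$
This proves Theorem \ref{theorem:main}, and with it Theorem \ref{theorem:TV}. \qed

\subsection{Proof of Theorem \ref{theorem:general}}

Since $\beta>0$, we have $|G|\ge k$. Define $\mu_i$, $p_i$, $Q_i$ and $W_i$ as above, with $X_i$ in place of $\hat A_i$ and with the given $k$. We must bound $\rho:=p_n(1)$.

Fix $1\le i\le n$ and $1\le j<k$, and choose $S$ and $T$ as in the proof of Lemma \ref{lemma:gap}. In place of \eqref{average}, we have
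$$Q_i(j)=\E\,\mu_{i-1}(SX_i^{-1})\le Q_{i-1}(j).$$
The set of $g\in G$ with $Sg^{-1}=T$ is either empty or a right coset of the subgroup $H:=\{h\in G:Th=T\}$. As $xH\subseteq T$ for any $x\in T$, we have $|H|\le j<k$. Therefore $SX_i^{-1}\ne T$ with probability at least $\beta_i$. The proof of \eqref{second} applies to every set $U\ne T$ with $j$ elements, so
$$Q_{i-1}(j)-Q_i(j)\ge\beta_i\big(p_{i-1}(j)-p_{i-1}(j+1)\big).$$
Summing over $j$ as in \eqref{drop} gives $W_{i-1}-W_i\ge\beta_i(\rho-1/k)$. Summing over $i$ then gives $\beta(\rho-1/k)\le W_0=k-1$, as required. \qed

\end{document}
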